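\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathsf d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\bi}{\mathbf i}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{Partial regularity for nonlocal parabolic systems without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

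\begin{document}

\begin{abstract}
We show that monotonicity is not needed for the partial regularity of nonlinear nonlocal systems of order $2s$. If the nonlinearity acts on the difference quotient of order $s$, is coercive, and is elliptic at the origin, then every weak solution of the parabolic system is regular outside a closed set of positive codimension. The same holds for minimizers of nonconvex functionals. We also prove that the codimension can be arbitrarily small, and that partial regularity fails for difference quotients of order larger than $s$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview and Main results}
The subject of this paper is the nonlocal parabolic system
\begin{equation}\label{eq}
\partial_tu+\mathcal L^\Phi u=f\quad\text{in }\Omega_T=\Omega\times(0,T)
\end{equation}
for maps $u$ with values in $\R^N$, $N\ge1$. The set $\Omega\subset\R^n$, $n\ge2$, is a bounded domain, $s\in(0,1)$, and
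\[
\langle\mathcal L^\Phi u(t),\varphi\rangle=\iint_{\R^{2n}}\Phi\big(x,y,t,u(x,t)-u(y,t)\big)\cdot\big(\varphi(x)-\varphi(y)\big)\,d\mu,
\qquad d\mu=\frac{dx\,dy}{|x-y|^{n+2s}}.
\]
The Borel field $\Phi$ is subject to the growth and coercivity conditions
\begin{equation}\label{growth}
|\Phi(x,y,t,\xi)|\le\lambda|\xi|,\qquad \Phi(x,y,t,\xi)\cdot\xi\ge\lambda^{-1}|\xi|^2
\end{equation}
for some $\lambda\ge1$. We write $h=x-y$ throughout. The two standard examples are $\Phi=A(x,y,t)\psi(\xi)$ and
\begin{equation}\label{model}
\Phi=|h|^s\,a\big(\xi/|h|^s\big).
\end{equation}
The second one is the nonlocal counterpart of $\partial_tu-\operatorname{div}a(Du)=f$.

Conditions of the type \eqref{growth} yield a small H\"older exponent for scalar equations \cite{K,CCV,KW} and a small gain of differentiability \cite{KMS,ABES,BKKu}. To go further, one usually differentiates the equation. This calls for the monotonicity condition
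\begin{equation}\label{mono}
\big(\Phi(\xi)-\Phi(\xi')\big)\cdot(\xi-\xi')\ge\lambda^{-1}|\xi-\xi'|^2 .
\end{equation}
Building on \cite{BLS,N}, Byun, H.~Kim and K.~Kim \cite{BKK} proved under \eqref{mono} that scalar solutions are H\"older continuous with every exponent below $\min\{2s,1\}$ that $f$ permits, if $A$ is locally close to a translation invariant kernel. For scalar monotone fields of the form \eqref{model}, gradient estimates are given in \cite{DKLN,BLSt}. The closest works on systems are those of De Filippis, Mingione and Nowak, which concern the stationary case. In \cite{DMN1} they treat coefficients that depend on the values of $u$. In \cite{DMN2} they treat \eqref{model} with $s>1/2$ and $a$ of class $C^1$ and uniformly monotone, and obtain $C^{1,\alpha}$ regularity outside a closed set of dimension less than $n-2$.

For second order systems, monotonicity cannot simply be dropped. M\"uller and \v Sver\'ak \cite{MS} found nowhere $C^1$ critical points of smooth strongly quasiconvex integrals, and \cite{MRS} gives parabolic examples. Minimizers of such integrals are partially regular \cite{E}, and only recently was their singular set shown to have dimension less than $n$ \cite{DKMS}.

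We have two goals. The first is to show that the nonlocal problem behaves in the opposite way: every weak solution is partially regular as soon as $\Phi$ is elliptic near $\xi=0$. The second is to determine how far this phenomenon extends. Concerning the right-hand side we assume, as in \cite{BKK}, that
\begin{equation}\label{force}
f\in L^{q,r}_{\loc}(\Omega_T)=L^r_{\loc}(0,T;L^q_{\loc}(\Omega)),\qquad 1\le q,r\le\infty,\qquad \gamma:=2s-\frac nq-\frac{2s}r>0 .
\end{equation}

\begin{defn*}(Local weak solution) A map
\[
u\in L^2_{\loc}(0,T;W^{s,2}_{\loc}(\Omega))\cap L^\infty_{\loc}(0,T;L^1_{2s}(\R^n))\cap C(0,T;L^2_{\loc}(\Omega))
\]
is a local weak solution to \eqref{eq} if \eqref{eq} holds in the sense of distributions in $\Omega_T$.
\end{defn*}

A \emph{model field} is a map $\Psi(h,t,\xi)$ of one of the following two types, with $A$ and $a_0$ measurable on $\R^n\times\R$:
\begin{itemize}
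\item[(M1)] $\Psi=A(h,t)\xi$, where the matrix $A$ satisfies $|A\xi|\le\lambda|\xi|$ and $A\xi\cdot\xi\ge\lambda^{-1}|\xi|^2$;
\item[(M2)] $N=1$ and $\Psi=a_0(h,t)\psi(\xi)$, where $\lambda^{-1}\le a_0(h,t)=a_0(-h,t)\le\lambda$, and $\psi$ is Lipschitz with $\psi(0)=0$ and $\lambda^{-1}\le\psi'\le\lambda$.
\end{itemize}
Given $\sigma\ge0$ and $\delta>0$, our only ellipticity assumption is the following. For each point of $\Omega_T$ there are a neighborhood $U$, a number $\kappa>0$ and a model field $\Psi$ such that
\begin{equation}\label{close}
|\Phi(x,y,t,\xi)-\Psi(h,t,\xi)|\le\delta|\xi|\qquad\text{if }(x,t),(y,t)\in U\text{ and }|\xi|\le\kappa|h|^\sigma .
\end{equation}
The condition becomes weaker as $\sigma$ increases. A field \eqref{model} satisfying \eqref{growth} fulfils it with $\sigma=s$ and every $\delta$, provided that $a$ is differentiable at the single point $0$.

The \emph{singular set} $\Sigma$ of $u$ consists of the points that have no neighborhood in which $u\in C^{\beta,\frac\beta{2s}}$ for some $\beta>\sigma$. It is relatively closed. We write $\dim_{\mathcal P}$ for the Hausdorff dimension defined by coverings with cylinders of radius $\rho$ and height $2\rho^{2s}$, so that $\dim_{\mathcal P}\Omega_T=n+2s$.

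\begin{thm}[Partial regularity]\label{main}
Let $0\le\sigma\le s$ and $\sigma<\alpha<\min\{\gamma,1\}$. There are positive constants $\delta\equiv\delta(n,N,s,q,r,\lambda,\alpha)$ and $\epsilon\equiv\epsilon(n,s,q,r,\lambda)$ with the following property. Under \eqref{growth}, \eqref{force} and \eqref{close}, every local weak solution to \eqref{eq} satisfies
\[
u\in C^{\alpha,\frac\alpha{2s}}_{\loc}(\Omega_T\setminus\Sigma),\qquad \dim_{\mathcal P}\Sigma\le n+2\sigma-\epsilon .
\]
If $u$ is independent of time and $\Sigma$ is regarded as a subset of $\Omega$, then
\begin{equation}\label{dimell}
\dim_{\mathcal H}\Sigma\le n-2(s-\sigma)-\epsilon .
\end{equation}
\end{thm}

\begin{rmk}
The main case is $\sigma=s$. There the result appears to be new even for stationary scalar equations. The underlying fact is that the quotient $|u(x)-u(y)|/|h|^s$ is square integrable against $|h|^{-n}dx\,dy$, and this measure gives the same mass to every dyadic scale. Hence the quotient is small at small scales around most points, and there the system sees only the germ of $\Phi$ at $0$. A gradient has no such tendency. For $\sigma=0$, \eqref{dimell} has the same form as the bound of \cite{DMN1}. If \eqref{close} holds for all $\xi$, our proof gives $\Sigma=\emptyset$, which is the regularity assertion of \cite[Theorem 1.2]{BKK}.
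\end{rmk}

We call $\Phi$ \emph{smooth of order $\sigma$} if $\Phi=\Phi(h,\xi)\in C^\infty((\R^n\setminus\{0\})\times\R^N)$ and
\begin{equation}\label{smooth}
|D_h^jD_\xi^k\Phi(h,\xi)|\le C_{jk}|h|^{-j-(k-1)\sigma}\qquad\text{for all }j\ge0,\ k\ge1 .
\end{equation}
This covers \eqref{model}, with $\sigma=s$, when $|D^ka(\xi)|\le C_k(1+|\xi|)^{1-k}$ for all $k$. Together, \eqref{growth} and \eqref{smooth} imply \eqref{close} for every $\delta$, with $\Psi=D_\xi\Phi(h,0)\xi$.

\begin{thm}[Smoothness]\label{thmsmooth}
Let $0\le\sigma\le s$ and assume \eqref{growth} and \eqref{smooth}. Let $f$ and all its spatial derivatives be locally bounded. Then every local weak solution to \eqref{eq} has continuous spatial derivatives of all orders in $\Omega_T\setminus\Sigma$.
\end{thm}

For minimizers even the sign condition in \eqref{growth} is unnecessary. Let $F(h,\xi)$ be of class $C^1$ in $\xi$, with
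\begin{equation}\label{Fcond}
F(h,0)=0,\qquad F(h,\xi)\ge\lambda^{-1}|\xi|^2,\qquad|D_\xi F(h,\xi)|\le\lambda|\xi| .
\end{equation}
Put $\dd w=w(x)-w(y)$. A map $u\in W^{s,2}_{\loc}(\Omega)\cap L^1_{2s}(\R^n)$ is a \emph{local minimizer} if
\[
\iint_{\R^{2n}}\big[F(h,\dd u+\dd\varphi)-F(h,\dd u)\big]\,d\mu\ge0
\]
for all $\varphi\in W^{s,2}(\R^n)$ with compact support in $\Omega$. Minimizers with any exterior datum in $W^{s,2}(\R^n)$ exist by Rellich's theorem and Fatou's lemma, whether or not $F$ is convex.

\begin{thm}[Nonconvex functionals]\label{thmmin}
Let $0\le\sigma\le s$, let $F$ satisfy \eqref{Fcond}, and let $D_\xi F$ be smooth of order $\sigma$. Then every local minimizer belongs to $C^\infty(\Omega\setminus\Sigma)$, and \eqref{dimell} holds with $\epsilon\equiv\epsilon(n,s,\lambda)>0$.
\end{thm}

Our last result shows that Theorem \ref{main} is optimal, already for stationary, variational and translation invariant problems.

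\begin{thm}[Sharpness]\label{thmsharp}
In each of the following cases there are $N$ and $F(h,\xi)$ such that $\Phi=D_\xi F$ is smooth of order $\sigma$ and satisfies \eqref{growth} for some $\lambda$, and $\mathcal L^\Phi u=0$ has a time independent local weak solution $u$ as described.
\begin{itemize}
\item[(a)] $\sigma=s$. Here $N=1$, $\Phi$ has the form \eqref{model}, and $u=\sgn(x_1)|x_1|^s$. Thus $\Sigma$ is a hyperplane.
\item[(b)] $0<\sigma\le s$ and $0<d<n-2(s-\sigma)$. Here $N\equiv N(n,\sigma)$, $\Omega$ is a ball, and $\Sigma$ is a self-similar Cantor set of dimension $d$.
\item[(c)] $s<\sigma<\min\{2s,1\}$. Here $u$ is a local minimizer in $\R^n$ and $\Sigma=\R^n$.
\end{itemize}
\end{thm}

\begin{rmk}
By (a), neither the everywhere regularity of scalar monotone equations nor the codimension two bound of \cite{DMN2} survives without \eqref{mono}. By (b), the numbers $n-2(s-\sigma)$ and $n+2\sigma$ in Theorem \ref{main} cannot be lowered when $\sigma>0$. By (c), a phenomenon of M\"uller--\v Sver\'ak type occurs exactly when $\sigma>s$. We do not claim that the solutions in (a) and (b) are minimizers, so the optimality of \eqref{dimell} in Theorem \ref{thmmin} is left open.
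\end{rmk}

\subsection{Plan of the paper}
Section \ref{sec2} fixes the notation. In Section \ref{sec3} we prove a gain of differentiability that uses coercivity alone. This is the self-improving property discovered by Kuusi, Mingione and Sire \cite{KMS}; see \cite{ABES,BKKu} for parabolic versions and \cite{DMN1} for systems. We give direct proofs of the forms we need. Section \ref{sec4} contains the proof of Theorem \ref{main}, by a blow-up argument and a Liouville theorem in the manner of Serra \cite{S}. Theorems \ref{thmsmooth} and \ref{thmmin} are proved in Section \ref{sec5} by iterated difference quotients, as in \cite{CC}. Section \ref{sec6} is devoted to Theorem \ref{thmsharp}. There we follow the classical practice of De Giorgi and Ne\v cas, in which the solution is chosen first and the system is built around it. The cyclic use of finitely many blocks of components is borrowed from Assouad's embedding \cite{As}.

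\section{Preliminaries and Notations}\label{sec2}
Up to the end of Section \ref{sec5}, constants $c$ depend at most on $n,N,s,q,r,\lambda,\alpha$, while constants $C$ may also depend on the solution and on the data. We use the following notation.
\begin{enumerate}
\item For $z_0=(x_0,t_0)$ we set $I_\rho(t_0)=(t_0-\rho^{2s},t_0+\rho^{2s})$ and $Q_\rho(z_0)=B_\rho(x_0)\times I_\rho(t_0)$. Centers are often omitted.
\item $\dd w=w(x)-w(y)$, $\bar w=\frac12(w(x)+w(y))$, and $\delta_pw=w(\cdot+p)-w$ for $p\in\R^n$. Note that $\dd(\zeta w)=\bar\zeta\,\dd w+\bar w\,\dd\zeta$.
\item $[w]_B^2=\iint_{B\times B}|\dd w|^2d\mu$, $[w]=[w]_{\R^n}$, and $H^s=W^{s,2}(\R^n)$.
\item $L^1_{2s}(\R^n)$ is the space of $w$ with $\int|w(y)|(1+|y|)^{-n-2s}dy<\infty$.
\end{enumerate}
The size and the excess of $u$ on a cylinder are
\begin{gather*}
\cN(u;z_0,\rho)=\esup_{t\in I_\rho(t_0)}\bigg[\Big(\fint_{B_\rho(x_0)}|u|^2dx\Big)^{\frac12}+\rho^{2s}\int_{\R^n\setminus B_\rho(x_0)}\frac{|u(y,t)|}{|y-x_0|^{n+2s}}dy\bigg],\\
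E(u;z_0,\rho)=\inf_{\xi\in\R^N}\cN(u-\xi;z_0,\rho).
\end{gather*}

\begin{lem}\label{excess}
\begin{itemize}
\item[(i)] If $Q_\rho(z_1)\subset Q_R(z_0)$ and $\rho\ge\vartheta R$, then $\cN(u;z_1,\rho)\le c(\vartheta)\cN(u;z_0,R)$, and likewise for $E$.
\item[(ii)] For every $k\ge0$,
\[
\cN(u;\rho)\le c\sum_{j=0}^k2^{-2sj}\esup_{I_\rho}\Big(\fint_{B_{2^j\rho}}|u|^2dx\Big)^{\frac12}+c\,2^{-2sk}\cN(u;2^k\rho).
\]
\item[(iii)] If $\alpha>0$ and $E(u;2^j\rho)\le2^{j\alpha}$ for $0\le j\le k$, then there is $\xi\in\R^N$ with $\cN(u-\xi;2^j\rho)\le c\,2^{j\alpha}$ for $0\le j\le k$.
\end{itemize}
\end{lem}
\begin{proof}
For (i), note that $|y-x_0|\le(1+1/\vartheta)|y-x_1|$ outside $B_\rho(x_1)$. For (ii), split the tail into dyadic annuli. By (i), the optimal constants at the scales $2^j\rho$ and $2^{j+1}\rho$ differ by at most $c\,2^{j\alpha}$, which gives (iii).
\end{proof}

It is convenient to treat the flux as a separate unknown. Let $0<\alpha<\min\{2s,1\}$ and $\Lambda=4\lambda$.

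\begin{defn*}(Admissible triple) Let $Q=B\times I$ be a cylinder, $f\in L^{q,r}(Q)$, and
\[
u\in C(\bar I;L^2(B))\cap L^2(I;W^{s,2}(B))\cap L^\infty(I;L^1_{2s}(\R^n)).
\]
Let $J(x,y,t)$ be measurable and let $b\ge0$, with $b=0$ unless $\alpha>s$. The triple $(u,J,f)$ is admissible in $Q$ with defect $b$ if
\begin{equation}\label{weak}
-\iint u\cdot\partial_t\varphi\,dx\,dt+\int\!\!\iint J\cdot\dd\varphi\,d\mu\,dt=\iint f\cdot\varphi\,dx\,dt\qquad\text{for all }\varphi\in C_c^\infty(Q),
\end{equation}
and
\begin{equation}\label{flux}
|J|\le\Lambda(|\dd u|+b|h|^\alpha),\qquad J\cdot\dd u\ge\Lambda^{-1}|\dd u|^2-\Lambda b^2|h|^{2\alpha}.
\end{equation}
\end{defn*}
A local weak solution gives an admissible triple with $J=\Phi(x,y,t,\dd u)$ and $b=0$. Positive defects occur only in Section \ref{sec5}. Admissibility is preserved if we subtract a constant from $u$, or multiply $u,J,f,b$ by a positive number. It is also preserved by the scaling $u(x_0+\rho x,t_0+\rho^{2s}t)$, which multiplies $b$ by $\rho^\alpha$ and $\|f\|_{L^{q,r}}$ by $\rho^\gamma$. The model fields and the conditions \eqref{Fcond} are invariant under the corresponding operations.

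\section{Higher differentiability without monotonicity}\label{sec3}

\begin{lem}\label{selfimp}
There is $\epsilon\in(0,\min\{s,1-s\})$, depending only on $n,s,q,r,\lambda$, and on $\alpha$ if $b>0$, such that every admissible triple in $Q_4$ satisfies
\[
\sup_{t\in I_1}\|u(t)\|_{W^{\epsilon,2}(B_1)}+\|u\|_{L^2(I_1;W^{s+\epsilon,2}(B_1))}\le cD,\qquad D:=\cN(u;4)+\|f\|_{L^{q,r}(Q_4)}+b .
\]
\end{lem}
\begin{proof}
We require from the start that $\epsilon<\min\{s,1-s,\gamma/2\}$, and that $\epsilon<\alpha-s$ if $b>0$.

\step{Step 1: Localization.} Let $R\in\{2,4\}$ and $P=B_R\times B_R$. Take $\zeta\in C_c^\infty(Q_{3R/4})$ with $0\le\zeta\le1$ and $\zeta=1$ on $Q_{R/2}$. Put $v=\zeta u$ and $J'=\mathbf 1_P\bar\zeta J$. Testing \eqref{weak} with $\zeta\varphi$, where $\varphi\in C_c^\infty(\R^{n+1})$, gives
\begin{equation}\label{loc}
-\iint v\cdot\partial_t\varphi+\int\!\!\iint J'\cdot\dd\varphi\,d\mu\,dt=\iint(\zeta f+g)\cdot\varphi-\int\!\!\iint_PJ\cdot\bar\varphi\,\dd\zeta\,d\mu\,dt,
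\end{equation}
where
\[
g=u\,\partial_t\zeta-\zeta\int_{\R^n\setminus B_R}\frac{J(x,y,t)-J(y,x,t)}{|h|^{n+2s}}\,dy .
\]
Since $\alpha<2s$, we have $\esup_t\|g(t)\|_{L^2}\le cD$. Define $H=|h|(|u(x)|+|u(y)|)+b|h|^\alpha$ on $P$, and $H=|\dd v|$ outside $P$. From \eqref{flux} and $\bar\zeta\,\dd u=\dd v-\bar u\,\dd\zeta$ we get, for a.e.\ $t\in I_R$,
\begin{equation}\label{fluxv}
|J'|\le c(|\dd v|+H),\qquad J'\cdot\dd v\ge c^{-1}|\dd v|^2-cH^2,\qquad\iint H^2(1+|h|^{-2\epsilon})\,d\mu\le cD^2 .
\end{equation}

\step{Step 2: A Fourier multiplier.} For $K\ge1$ let $w(\tau)=\min\{\max\{\tau,1\},K\}^\epsilon$ and $w_h=w(1/|h|)$. Let $\cW$ be the Fourier multiplier in $x$ with symbol $w(|\theta|)$. The ratio $w(|\theta|)/w_h$ lies between $(|h||\theta|)^{\epsilon}$ and $(|h||\theta|)^{-\epsilon}$. Plancherel's theorem therefore gives
\[
\|w_h\dd v-\dd(\cW v)\|_{L^2(\mu)}+\|w_h^{-1}\dd(\cW^2v)-w_h\dd v\|_{L^2(\mu)}\le o_\epsilon[\cW v],
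\]
where
\[
o_\epsilon^2=c\int_0^\infty\min\{\tau,1\}^2(\tau^\epsilon-\tau^{-\epsilon})^2\tau^{-1-2s}d\tau\longrightarrow0\quad\text{as }\epsilon\to0 .
\]
Write $J'\cdot\dd(\cW^2v)=w_h^2J'\cdot\dd v+w_hJ'\cdot(w_h^{-1}\dd(\cW^2v)-w_h\dd v)$ and use \eqref{fluxv}. For $\epsilon$ small, independently of $K$, we obtain
\begin{equation}\label{coer}
\iint J'\cdot\dd(\cW^2v)\,d\mu\ge c^{-1}[\cW v]^2-cD^2 .
\end{equation}

\step{Step 3: The energy estimate.} Set
\[
X=\sup_t\|\cW v(t)\|_{L^2}+\Big(\int[\cW v(t)]^2dt\Big)^{\frac12},
\]
which is finite because $\cW$ is bounded. We test \eqref{loc} with $\varphi=\cW^2v$ up to an arbitrary time. This is justified by first restricting $v$ to a bounded set of frequencies, which makes it absolutely continuous in time with values in $L^2$, and then removing the restriction.

As $\epsilon<s$, we have $\|\varphi\|_{L^2(\R^{n+1})}\le cX$, so the term with $g$ is at most $cDX$. Let $\vartheta=1/r'$. Then $\vartheta s-\epsilon>\frac n{2q}\ge n(\frac1q-\frac12)$, and the Sobolev embedding yields
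\[
\|\varphi(t)\|_{L^{q'}(B_4)}\le c\|\cW v(t)\|_{H^{\vartheta s}}\le c\|\cW v(t)\|_{L^2}^{1-\vartheta}\|\cW v(t)\|_{H^s}^{\vartheta}.
\]
Hence the term with $f$ is also at most $cDX$. By \eqref{coer},
\[
X^2\le cD^2+cDX+c\,\mathcal R,\qquad\mathcal R:=\int\!\!\iint_P|J||\bar\varphi||\dd\zeta|\,d\mu\,dt .
\]
First take $R=4$ and $K=1$, so that $\varphi=v$. Since $|\bar v|\le\bar\zeta(|u(x)|+|u(y)|)$, we have $|J||\bar v||\dd\zeta|\le c|J'|H$, and so $\mathcal R\le cD(X+D)$. Thus $X\le cD$, and in particular
\[
\int_{I_2}\iint_{B_2\times B_2}|J|^2\,d\mu\,dt\le cD^2 .
\]
Now take $R=2$ and any $K$. The last bound gives $\mathcal R\le cD\|\varphi\|_{L^2}\le cDX$, so again $X\le cD$. Letting $K\to\infty$ finishes the proof.
\end{proof}

For minimizers the Euler--Lagrange flux need not be coercive, and we argue differently.

\begin{lem}\label{selfmin}
Let $u$ be a local minimizer, with $F$ satisfying \eqref{Fcond}. Then
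\begin{equation}\label{cacc}
[u]^2_{B_\rho(x_0)}\le c\rho^{n-2s}E(u;x_0,2\rho)^2\qquad\text{whenever }B_{2\rho}(x_0)\Subset\Omega,
\end{equation}
and $u\in W^{s+\epsilon,2}_{\loc}(\Omega)$ for some $\epsilon\equiv\epsilon(n,s,\lambda)\in(0,1-s)$.
\end{lem}
\begin{proof}
\textbf{Step 1: Caccioppoli inequality.} After scaling and subtracting a constant, it suffices to bound $[u]_{B_1}$ by $c\,\cN(u;2)$. For $1\le\rho<R\le\frac32$, take $\zeta\in C_c^\infty(B_{(\rho+R)/2})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_\rho$ and $|D\zeta|\le4/(R-\rho)$. We compare $u$ with $(1-\zeta)u$. On $B_R\times B_R$ we use $\lambda^{-1}|\xi|^2\le F\le\lambda|\xi|^2$, and on the other pairs we use the bound on $D_\xi F$. This gives
\[
[u]_{B_\rho}^2\le c\big([u]^2_{B_R}-[u]^2_{B_\rho}\big)+c(R-\rho)^{-n-2}\cN(u;2)^2 .
\]
Hole filling and the iteration lemma \cite[Lemma 6.1]{G} prove \eqref{cacc}.

\step{Step 2: Summation over scales.} We may assume $B_{20}\Subset\Omega$. Let $\rho_k=2^{-k}$ and
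\[
T_k=\iint_{\{|x|<1+10\rho_k,\ |h|<\rho_k\}}|\dd u|^2d\mu,\qquad o_i(x_0)^2=\fint_{B_{\rho_i}(x_0)}\fint_{B_{\rho_i}(x_0)}|\dd u|^2dx\,dy .
\]
For $k\ge3$ and $|x_0|<1+11\rho_k$, Lemma \ref{excess}(ii) and a telescoping of mean values give
\[
E(u;x_0,\rho_{k-2})\le c\sum_{i=1}^{k-2}2^{-2s(k-i)}o_i(x_0)+C2^{-2sk}.
\]
We average \eqref{cacc} with radius $2\rho_k$ over these $x_0$ and apply the Cauchy--Schwarz inequality:
\[
T_k\le c\sum_{i=1}^{k-2}2^{-s(k-i)}\rho_i^{-2s}\int_{B_{1+11\rho_k}}o_i^2\,dx_0+C2^{-2sk}.
\]
Given two points of $B_{\rho_i}(x_0)$, at least half of this ball is at distance at least $\rho_{i+2}$ from both. By the triangle inequality, restricting the integral $o_i^2$ to $|h|\ge\rho_{i+2}$ therefore changes it by at most a constant factor. It follows that
\[
\rho_i^{-2s}\int_{B_{1+11\rho_k}}o_i^2\,dx_0\le c(T_{i-1}-T_{i+2}).
\]
For $\epsilon\le s/4$ and any $K$, we conclude that
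\[
\sum_{k=3}^K4^{\epsilon k}T_k\le c\sum_{i=1}^{K-2}4^{\epsilon i}(T_{i-1}-T_{i+2})+C\le c(4^\epsilon-4^{-2\epsilon})\sum_{k=3}^K4^{\epsilon k}T_k+C ,
\]
with $C$ independent of $K$. For small $\epsilon$ the last sum is absorbed. Hence $\sum_k4^{\epsilon k}T_k<\infty$, and $u\in W^{s+\epsilon,2}(B_1)$.
\end{proof}

\section{Partial H\"older regularity by approximation}\label{sec4}

\begin{lem}[Liouville theorem]\label{liou}
Let $\Psi$ be a model field and let $v$ be a local weak solution to $\partial_tv+\mathcal L^\Psi v=0$ in $\R^{n+1}$. If $\cN(v;R)\le CR^\alpha$ for all $R\ge1$, where $\alpha<\min\{2s,1\}$, then $v$ is constant.
\end{lem}
\begin{proof}
Let $\Psi$ be of type (M1). Suppose that a solution $w$ satisfies $\cN(w;R)\le CR^\beta$ for $R\ge1$, with some real $\beta<2s$. Lemma \ref{selfimp}, rescaled, gives for each $p\in\R^n$
\[
\sup_{I_R}\Big(\fint_{B_R}|\delta_pw|^2dx\Big)^{\frac12}\le C_pR^{\beta-\epsilon}\qquad(R\ge1).
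\]
By Lemma \ref{excess}(ii), the solution $\delta_pw$ satisfies the same hypothesis with $\beta-\epsilon$ in place of $\beta$. We start from $v$ and repeat this $k$ times, where $\alpha-k\epsilon<-n/2$. Letting $R\to\infty$ shows that all spatial differences of $v$ of order $k$ vanish. So $v(\cdot,t)$ is a polynomial, and it is constant because $\alpha<1$. The equation then gives $\partial_tv=0$.

For type (M2) we use \cite[Theorem 1.2]{BKK} with zero right-hand side and a translation invariant kernel. For every $\beta<\min\{2s,1\}$ it bounds the $C^{\beta,\frac\beta{2s}}$ seminorm of a solution $w$ on $B_{1/2}\times(-2^{-2s},0]$ by $c(n,s,\lambda,\beta)\,\cN(w;1)$. Take $\beta>\alpha$, apply this to $v(Rx,t_0+R^{2s}t)$, and let $R\to\infty$.
\end{proof}

We measure the distance of a flux from a model field by
\[
\Theta(z,\rho)=\fint_{I_\rho}\fint_{B_\rho}\fint_{B_\rho}|J-\Psi(h,t,\dd u)|\,dx\,dy\,dt ,
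\]
where the cylinder is centered at $z$. No singular weight is involved.

\begin{lem}[Excess decay]\label{decay}
Let $0<\alpha<\min\{\gamma,1\}$. There are positive constants $c_1$ and $\delta_1$, depending only on $n,N,s,q,r,\lambda,\alpha$, with the following property. Let $(u,J,f)$ be admissible in $Q_R(z)$ with defect $b$, let $\Psi$ be a model field, and let $\eta>0$. Assume that
\begin{equation}\label{start}
c_1\big(E(u;z,R)+R^\gamma\|f\|_{L^{q,r}(Q_R(z))}+bR^\alpha\big)\le\eta,
\end{equation}
and that for every $\rho\le R$,
\begin{equation}\label{impl}
E(u;z,\rho)\le\eta(\rho/R)^\alpha\quad\Longrightarrow\quad\Theta(z,\rho)\le\delta_1\eta(\rho/R)^\alpha .
\end{equation}
Then $E(u;z,\rho)\le c\,\eta(\rho/R)^\alpha$ for all $\rho\le R$. The same holds if $u$ is a local minimizer, $F$ satisfies \eqref{Fcond}, $J=D_\xi F(h,\dd u)$, $f=0$ and $b=0$.
\end{lem}
\begin{proof}
\textbf{Step 1: One dyadic scale.} We claim that there is an integer $k\ge1$ such that, for triples admissible in $Q_{2^k}$, the conditions
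\begin{equation}\label{onestep}
E(u;2^j)\le2^{j\alpha}\quad(0\le j\le k),\qquad\Theta(0,2^k)+\|f\|_{L^{q,r}(Q_{2^k})}+b\le2^{-k^2}
\end{equation}
imply $E(u;1/2)\le2^{-\alpha}$. Otherwise there are counterexamples $(u_k,J_k,f_k)$, $b_k$, $\Psi_k$ for all $k$. By Lemma \ref{excess} we may subtract constants so that
\begin{equation}\label{gr}
\cN(u_k;L)\le cL^\alpha\qquad\text{for }1\le L\le2^k .
\end{equation}
Fix $L$. By Lemma \ref{selfimp}, or by \eqref{cacc} for minimizers, $u_k$ is bounded in
\[
L^\infty(I_L;W^{\epsilon,2}(B_L))\cap L^2(I_L;W^{s,2}(B_L))
\]
for large $k$. This is the only place where coercivity or minimality enters. For $\varphi\in C_c^\infty(\R^n)$, \eqref{weak} bounds $\frac d{dt}\int u_k\cdot\varphi\,dx$ in $L^{\min\{2,r\}}(I_L)$, and $r>1$. By the theorems of Rellich and Arzel\`a--Ascoli, a subsequence converges to a map $v$ in $C(\bar I_L;L^2(B_L))$ for every $L$. The limit inherits the energy bounds, and $\cN(v;L)\le cL^\alpha$ for $L\ge1$.

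We may assume that all $\Psi_k$ are of the same type, that their coefficients converge weakly$^*$ in $L^\infty(\R^{n+1})$, and, for type (M2), that the functions $\psi_k$ converge locally uniformly. The limit $\Psi$ is again a model field. By \eqref{onestep} and the strong convergence of $u_k$,
\[
J_k\rightharpoonup\Psi(h,t,\dd v)\qquad\text{weakly in }L^1_{\loc}(\R^{2n+1}).
\]
Now fix a test function in \eqref{weak}. By the energy bound, the pairs with $|h|<\ell$ contribute $O(\ell^{1-s})$. By \eqref{gr}, the pairs with a point outside $B_L$ contribute $O(L^{\alpha-2s})$. Both estimates are uniform in $k$. On the remaining pairs the kernel is bounded, so we can pass to the limit. Hence $\partial_tv+\mathcal L^\Psi v=0$ in $\R^{n+1}$, and $v$ is constant by Lemma \ref{liou}. Finally,
\[
E(u_k;1/2)\le C_L\sup_{I_1}\|u_k-v\|_{L^2(B_L)}+cL^{\alpha-2s}.
\]
Letting $k\to\infty$ and then $L\to\infty$ gives a contradiction.

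\step{Step 2: Iteration.} Let $k$ be as in Step 1, $\delta_1=2^{-k^2-k-1}$ and $\rho_j=2^{-j}R$. We show that
\[
E(u;z,\rho_j)\le2^{-j\alpha}\eta\qquad\text{for all }j\ge0 .
\]
For $j\le k$ this follows from \eqref{start} and Lemma \ref{excess}(i), if $c_1$ is large. Assume it up to some $j\ge k$. Rescale $Q_{\rho_j}(z)$ to $Q_1$ and divide by $2^{-j\alpha}\eta$. The first condition in \eqref{onestep} is the induction hypothesis. The second follows from \eqref{impl} at $\rho=\rho_{j-k}$ and from \eqref{start}, since $\gamma>\alpha$ and $c_1$ is large. Step 1 gives the bound for $j+1$. Lemma \ref{excess}(i) covers the intermediate radii.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.} Let $J=\Phi(x,y,t,\dd u)$ and $b=0$.

\step{Step 1: Points of small excess.} Suppose that
\begin{equation}\label{small}
\liminf_{\rho\to0}\rho^{-\sigma}E(u;z_0,\rho)=0 .
\end{equation}
Let $U,\kappa,\Psi$ be given by \eqref{close} at $z_0$. We distinguish whether or not $|\dd u|\le\kappa|h|^\sigma$, and find that in $U$
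\[
|J-\Psi(h,t,\dd u)|\le\delta|\dd u|+\frac{c|\dd u|^2}{\kappa|h|^\sigma}.
\]
Since $|h|^{-\sigma}$ is locally integrable, this gives, for $Q_\rho(z)\subset U$,
\begin{equation}\label{key}
\Theta(z,\rho)\le c\Big(\delta+\frac{E(u;z,\rho)}{\kappa\rho^\sigma}\Big)E(u;z,\rho).
\end{equation}
Fix $\delta>0$ so that $2c\delta\le\delta_1$ for this constant $c$, and put $\eta=\delta\kappa R^\sigma$. As $\alpha>\sigma$, we have $\eta(\rho/R)^\alpha\le\delta\kappa\rho^\sigma$ for $\rho\le R$. So \eqref{key} implies \eqref{impl} whenever $Q_R(z)\subset U$. By \eqref{small}, Lemma \ref{excess}(i) and $\gamma>\sigma$, there is a small $R$ such that $Q_R(z)\Subset U\cap\Omega_T$ and \eqref{start} holds for all $z\in Q_R(z_0)$. Lemma \ref{decay} yields
\[
E(u;z,\rho)\le C\rho^\alpha\qquad\text{for }z\in Q_R(z_0),\ \rho\le R .
\]
By Campanato's criterion, $u\in C^{\alpha,\frac\alpha{2s}}$ near $z_0$.

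Conversely, if $u\in C^{\beta,\frac\beta{2s}}$ near $z_0$ with $\sigma<\beta<2s$, then $E(u;z_0,\rho)\le C\rho^\beta$ by Lemma \ref{excess}(ii). Thus \eqref{small} holds exactly at the points outside $\Sigma$, and the first assertion is proved.

\step{Step 2: The singular set.} Let $\epsilon$ be as in Lemma \ref{selfimp} with $b=0$, and let $B\times I\Subset\Omega_T$. By that lemma, the measure $\nu$ on $B\times I$ with density
\[
\int_B\frac{|u(x,t)-u(y,t)|^2}{|h|^{n+2s+2\epsilon}}\,dy
\]
is finite. Put $d=n+2\sigma-\epsilon$. Suppose that $\nu(Q_\rho(z))\le\rho^d$ for all small $\rho$. Then, with any model field,
\[
\Theta(z,\rho)^2\le c\fint_{I_\rho}\fint_{B_\rho}\fint_{B_\rho}|\dd u|^2\le c\rho^{2\epsilon-n}\nu(Q_\rho(z))\le c\rho^{2\sigma+\epsilon}.
\]
Choose $\alpha'$ with $\sigma<\alpha'<\min\{\sigma+\epsilon/2,\gamma,1\}$. For a fixed small $R$, the hypotheses of Lemma \ref{decay} hold with the exponent $\alpha'$ once $\eta$ is large. Hence $E(u;z,\rho)\le C\rho^{\alpha'}$, and $z\notin\Sigma$ by Step 1. We have shown that
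\[
\Sigma\cap(B\times I)\subset\Big\{z:\limsup_{\rho\to0}\rho^{-d}\nu(Q_\rho(z))\ge1\Big\}.
\]
By Vitali's covering lemma, the set on the right has finite $d$-dimensional parabolic Hausdorff measure. If $u$ is independent of time, then $\nu=\nu_0\otimes dt$. The same argument with balls, $\nu_0$ and the exponent $d-2s>0$ gives \eqref{dimell}. \qed

\section{Smoothness on the regular set}\label{sec5}
In this section $q=r=\infty$, and $\alpha\in(s,\min\{2s,1\})$ is a fixed irrational number.

\begin{lem}\label{linear}
There is $\delta_2>0$ with the following property. Let $A(h)$ be as in (M1). Let $w$ and $g$ be bounded, and let $w$ belong to the function class of admissible triples in $Q_R$. Suppose that \eqref{weak} holds in $Q_R$ for $w$, with right-hand side $g$ and flux $\tilde A(x,y,t)\dd w+G$, where
\[
|\tilde A-A(h)|\le\delta_2,\qquad|G|\le b|h|^\alpha .
\]
Then $\|w\|_{C^{\alpha,\frac\alpha{2s}}(Q_{R/2})}\le c(R)(\|w\|_\infty+\|g\|_\infty+b)$.
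\end{lem}
\begin{proof}
If $\delta_2\le1/(2\lambda)$, the triple is admissible with defect $b$. Moreover $\Theta(z,\rho)\le c\delta_2E(w;z,\rho)+cb\rho^\alpha$. Choose $c\delta_2\le\delta_1/2$. Apply Lemma \ref{decay} at every $z\in Q_{R/2}$, with $\eta$ a large multiple of $\|w\|_\infty+\|g\|_\infty+b$, and use Campanato's criterion.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thmsmooth}.} Let $U=\Omega_T\setminus\Sigma$ and $A(h)=D_\xi\Phi(h,0)$. We write $u\in\mathcal C^{k,\beta}$ if $u(\cdot,t)$ is of class $C^{k,\beta}$, locally uniformly in $U$. By Theorem \ref{main}, $u$ is continuous in $U$ and $u\in\mathcal C^{0,\alpha}$.

\medskip\noindent\textbf{Claim.} If $u\in\mathcal C^{k,\beta}$ with $\alpha\le\beta\le1$, and $\partial^k$ is a spatial derivative of order $k$, then the maps $w=|p|^{-\beta}\delta_p\partial^ku$ are bounded in $\mathcal C^{0,\alpha}$ as $p\to0$.
\medskip

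By \cite[Lemma 5.6]{CC}, the claim gives $u\in\mathcal C^{k,\min\{\beta+\alpha,1\}}$ if $\beta<1$ and $\beta+\alpha\ne1$. For $\beta=1$ it gives $u\in\mathcal C^{k+1,\alpha}$. As $\alpha$ is irrational, induction shows that all spatial derivatives are locally bounded in $U$. They are continuous by interpolation.

\step{Step 1: Truncation.} Let $Q=B\times I\Subset U$. For a small $\ell$, take an even $\chi\in C_c^\infty(B_\ell)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Near $\bar Q$, the map $u$ satisfies \eqref{weak} with flux $\chi(h)\Phi(h,\dd u)$ and right-hand side $\tilde f=f-\mathcal T(x,t,u(x,t))$, where
\[
\mathcal T(x,t,\xi)=\int(1-\chi(h))\frac{\Phi(h,\xi-u(y,t))-\Phi(-h,u(y,t)-\xi)}{|h|^{n+2s}}\,dy .
\]
By \eqref{smooth}, $\Phi(h,0)=0$ and the tail bound, all derivatives of $\mathcal T$ in $(x,\xi)$ are locally bounded. Hence $\tilde f\in\mathcal C^{k,\beta}$ near $\bar Q$.

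\step{Step 2: Differentiation.} We apply $|p|^{-\beta}\delta_p\partial^k$ to this equation. On the flux the operator acts in $x$ at fixed $h$. Then $w$ satisfies \eqref{weak} in $Q$ with a bounded right-hand side and with flux $\chi(h)(\hat A\,\dd w+G)$, which we now describe.

If $k=0$, then $G=0$ and $\hat A=\int_0^1D_\xi\Phi(h,\dd u+\tau\,\dd\delta_pu)\,d\tau$. If $k\ge1$, then $\partial^k[\Phi(h,\dd u)]$ is the sum of $D_\xi\Phi(h,\dd u)\,\dd\partial^ku$ and of terms
\[
D_\xi^j\Phi(h,\dd u)[\dd\partial^{k_1}u,\dots,\dd\partial^{k_j}u],\qquad j\ge2,\quad1\le k_i\le k-1 .
\]
We take $\hat A=D_\xi\Phi(h,\dd u)$ and collect the rest in $G$. For $0\le i\le k-1$ we have
\[
|\dd\partial^iu|\le C|h|,\qquad|\dd\delta_p\partial^iu|\le C|h||p|^\beta,\qquad|\dd\partial^ku|\le C|h|^\beta .
\]
So \eqref{smooth} gives $|G|\le C(|h|^{1-\sigma+\beta}+|h|^{2-\sigma})\le C|h|^\alpha$. In both cases
\[
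|\hat A-A(h)|\le C\ell^{\alpha-\sigma}\le\delta_2\qquad\text{for }|h|<\ell,
\]
if $\ell$ is small.

\step{Step 3: Conclusion.} The equation for $w$ involves only the pairs with $|h|<\ell$ and a point in $B$. We may thus set $w=0$ outside the $\ell$-neighborhood of $B$, and put $\hat A=A(h)$ and $G=0$ on all other pairs. Adding $(1-\chi)A(h)\dd w$ to the flux changes the right-hand side by a bounded function. Since $\beta>s$ and $\partial^ku$ is continuous, $w$ lies in the required function class. Lemma \ref{linear}, with $\tilde A=\chi\hat A+(1-\chi)A$, gives a bound that is independent of $p$. This proves the claim. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thmmin}.} A local minimizer solves $\mathcal L^\Phi u=0$ with $\Phi=D_\xi F$. By \eqref{Fcond}, the matrix $A(h)=D^2_\xi F(h,0)$ is as in (M1), and by \eqref{smooth}, condition \eqref{close} holds for every $\delta$. The proof of Theorem \ref{main} used the coercivity of $\Phi$ only through Lemmas \ref{selfimp} and \ref{decay}. The first is replaced by Lemma \ref{selfmin}, and the second covers minimizers. So $u\in C^\alpha_{\loc}(\Omega\setminus\Sigma)$ and \eqref{dimell} holds. From this point on, the proof of Theorem \ref{thmsmooth} needs only \eqref{smooth}, $\Phi(h,0)=0$ and the ellipticity of $A$, and it applies unchanged. \qed

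\section{Singular solutions}\label{sec6}
We now prove Theorem \ref{thmsharp}. Complex spaces are regarded as real Euclidean spaces. In the last two subsections, $M$ is a large number, $\rho_j=M^{-j}$ for $j\in\Z$, and constants $c$ are independent of $M$. The target is split into $m$ blocks, $\xi=(\xi^0,\dots,\xi^{m-1})$. Block indices and the relation $\equiv$ are understood modulo $m$.

\subsection{A scalar equation}
Let $b$ be a smooth odd function supported in $\{1\le|\tau|\le4\}$, with $b\ge0$ on $(0,\infty)$ and $b=1$ on $[2,3]$. For $K,\varepsilon>0$ put $a(\tau)=\tau+Kb(\tau/\varepsilon)$. The field \eqref{model} is then a derivative in $\xi$ and satisfies \eqref{growth} and \eqref{smooth} with $\sigma=s$. Let $u=\sgn(x_1)|x_1|^s$, which belongs to $W^{s,2}_{\loc}\cap L^1_{2s}$. By symmetry and scaling, for $x_1\ne0$,
\[
\mathrm{p.v.}\!\int a\Big(\frac{\dd u}{|h|^s}\Big)\frac{dy}{|h|^{n+s}}=\sgn(x_1)|x_1|^{-s}(I_0+KI_\varepsilon),
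\]
where $I_0$ and $I_\varepsilon$ come from the two terms of $a$. The function $(x_1)_+^s$ is $s$-harmonic in $\{x_1>0\}$, see \cite{BV}. Hence
\[
I_0=\int(y_1)_-^s|e_1-y|^{-n-2s}dy>0 .
\]
To evaluate $I_\varepsilon$, put
\[
g(t)=\frac{1-\sgn(t)|t|^s}{|1-t|^s},\qquad\tilde b(\tau)=\int_{\R^{n-1}}b\Big(\frac{\tau}{\varepsilon(1+|w|^2)^{s/2}}\Big)\frac{dw}{(1+|w|^2)^{(n+s)/2}} .
\]
Then $I_\varepsilon=\int_\R\tilde b(g(t))|1-t|^{-1-s}dt$. Since $g(1/t)=-g(t)$ for $t>0$,
\[
I_\varepsilon=\int_{-\infty}^0\frac{\tilde b(g(t))}{(1-t)^{1+s}}\,dt-\int_0^1\tilde b(g(t))\frac{t^{s-1}-1}{(1-t)^{1+s}}\,dt .
\]
For $t<0$ we have $g\ge1$, so only $|w|\ge c^{-1}\varepsilon^{-1/s}$ contributes to $\tilde b$. The first integral is therefore $O(\varepsilon^{1+1/s})$. The second integrand is nonnegative. As $t\uparrow1$, we have $g\sim s(1-t)^{1-s}$ and the weight is asymptotic to $(1-s)(1-t)^{-s}$. Also $\tilde b\ge c^{-1}$ on $[\frac52\varepsilon,3\varepsilon]$. So the second integral is at least $\varepsilon/c$. Thus $I_\varepsilon<0$ for small $\varepsilon$, and we choose $K=-I_0/I_\varepsilon$.

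The equation now holds off the hyperplane $\{x_1=0\}$. It holds by symmetry for test functions that are even in $x_1$. An odd test function is a $W^{1,2}$ limit of test functions that vanish near the hyperplane. Hence $u$ is a weak solution in $\R^n$, and (a) is proved.

\subsection{Cantor singular sets}
Let $0<\sigma\le s$ and $0<d<n-2(s-\sigma)$. Fix $m$ with $m\sigma>1$, and let each block be $\C^{1+n}$, with first coordinate $\xi^j_0$. The solution will be a tree of bumps. Each bump is held in place by a nonlinear interaction with its parent.

\step{Step 1: The map $u$.} Let $\Omega=B_1(20e_1)$, let $P$ be a large integer, and put $M=P^{1/d}$. As $d<n$, there are maps $S_i(x)=p_i+x/M$, $1\le i\le P$, such that the balls $S_i(\bar B_{100})$ are disjoint and contained in $\Omega$. Their attractor $\mathcal K$ is a Cantor set of dimension $d$ \cite{H}. The condition on $d$ means that
\[
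\theta:=PM^{2s-2\sigma-n}<1 .
\]
Let $\omega=e^{2\pi\sqrt{-1}/3}$, and $a_l=3le_1$ for $l\in\{-1,0,1\}$. Take $\psi\in C_c^\infty(B_1)$ with $0\le\psi\le1$ and $\psi=1$ on $B_{1/2}$, and define
\[
\phi(y)=\sum_l\psi(y-a_l)\,\omega^l\,(1,y-a_l)\in\C^{1+n}.
\]
This map is supported in $B_4$, and it has mean zero because $\sum_l\omega^l=0$. For a word $\bi=(i_1,\dots,i_k)$ of length $|\bi|=k\ge0$, put $S_\bi=S_{i_1}\circ\dots\circ S_{i_k}$ and $\phi_\bi=\rho_k^\sigma\,\phi\circ S_\bi^{-1}$. We call $\phi_\bi$ a bump of level $k$, and we define
\[
u^j=\sum_{|\bi|\equiv j}\phi_\bi .
\]
The bumps have disjoint supports, all contained in $B_{21}$, and
\begin{equation}\label{selfsim}
u^{j+k}(S_\bi x)=\rho_k^\sigma u^j(x)\qquad\text{for }x\in B_{100},\ |\bi|=k .
\end{equation}
Interpolating between $L^2$ and $W^{1,2}$, we see that the sum of the bumps of level $k$ has $H^s$ norm at most $c\theta^{k/2}$. So $u\in H^s$. It is smooth outside $\mathcal K$. Around each point of $\mathcal K$ it oscillates by at least $\rho_k^\sigma$ within distance $c\rho_k$, for every $k$. Hence $\Sigma=\mathcal K$.

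For $g:\R^n\to\C^{1+n}$, a test function $\varphi\in C_c^\infty(\Omega)$ and $|\bi|=k$, write
\[
\langle g,\varphi\rangle_\bi=\rho_k^{n+\sigma-2s}\int g(x)\cdot\varphi^k(S_\bi x)\,dx .
\]
If $g$ is bounded, compactly supported and of mean zero, then
\begin{equation}\label{abs}
\sum_\bi|\langle g,\varphi\rangle_\bi|\le C\sum_k\theta^k\rho_k^{1-\sigma}<\infty .
\end{equation}

\step{Step 2: The linear part.} Let $\chi\in C_c^\infty(B_{60})$ be radial, with $0\le\chi\le1$ and $\chi=1$ on $B_{50}$. We look for $F$ in the form
\begin{equation}\label{Fcantor}
\frac{F(h,\xi)}{|h|^{n+2s}}=\sum_{j\in\Z}\rho_j^{-n-2s}\Big[\frac14\chi\Big(\frac h{\rho_j}\Big)|\xi^j|^2+\rho_j^{2\sigma}W\Big(\frac h{\rho_j},\frac{\xi^j}{\rho_j^\sigma},\frac{\xi^{j+1}}{\rho_j^\sigma}\Big)\Big].
\end{equation}
The first variation of the quadratic terms is $\sum_j\int\mathcal L_ju^j\cdot\varphi^j$, where
\[
\mathcal L_jw=\rho_j^{-2s}(c_0w-\chi_j*w),\qquad\chi_j=\rho_j^{-n}\chi(\cdot/\rho_j),\qquad c_0=\int\chi .
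\]
We expand this as a sum of the terms $\mathcal L_j\phi_\bi$ with $j\equiv|\bi|$, and regroup. The terms with $j>|\bi|$ are assigned to $\bi$, and so are the parts $c_0\rho_j^{-2s}\phi_\bi$ with $j\le|\bi|$. For $0\le j\le|\bi|$, the part $-\rho_j^{-2s}\chi_j*\phi_\bi$ is assigned to the initial segment of $\bi$ of length $j$. For $j<0$ this part vanishes in $\Omega$, since $\phi_\bi$ has mean zero. The series converge absolutely, as in \eqref{abs}. We obtain
\begin{equation}\label{linpart}
\sum_j\int\mathcal L_ju^j\cdot\varphi^j=\sum_\bi\langle g,\varphi\rangle_\bi,\qquad g:=\sum_{i\ge1}\mathcal L_{im}\phi+\frac{c_0}{1-M^{-2sm}}\,\phi-\chi*u^0 .
\end{equation}
The map $g$ is smooth and has mean zero. Since $\chi*u^0=0$ in $B_{29}$, it is supported in $\bar B_5\cup(\bar B_{81}\setminus B_{29})$. For the same reason, and because each $\mathcal L_j$ is symmetric and translation invariant, $\int g\cdot D\phi=0$.

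\step{Step 3: The nonlinear part.} Take $\tau\in C_c^\infty(B_{1/4})$ with $\int\tau=\frac13$, and put
\[
\pi(y)=\sum_l\tau(y-a_l)\,\omega^l(1,0),\qquad\nu=\frac\theta{1-\theta}\int g\cdot\phi,\qquad\tilde g=g+\nu\pi,
\]
\[
G=M^{2s-\sigma}\sum_{i=1}^P\tilde g\circ S_i^{-1},\qquad\phi^*=\sum_{i=1}^P\phi_i .
\]
We have $\int\pi=0$, $\int\pi\cdot\phi=1$ and $\int\pi\cdot D\phi=0$. Therefore
\begin{equation}\label{moments}
\int G=0,\qquad\int G\cdot D\phi^*=0,\qquad\int G\cdot\phi^*=\theta\int\tilde g\cdot\phi=\nu .
\end{equation}
For each $l$, on the set where $|\xi^0_0+\omega^l|<\frac12$, define
\[
(\eta_0,\eta')=-\operatorname{Re}(\omega^{-l}\xi^0)\in\R\times\R^n,\qquad Y=a_l+\eta'/\eta_0,\qquad X=Y+h,
\]
\[
V_l(h,\xi^0,\xi^1)=\tau(Y-a_l)\,G(X)\cdot\big(\eta_0\phi^*(X)-\xi^1\big).
\]
The function $V_l$ is positively homogeneous of degree one in $(\xi^0,\xi^1)$. Let $\zeta_l(\xi^0,\xi^1)$ be smooth and compactly supported in $\{|\xi^0_0+\omega^l|<\frac14\}$, and equal to $1$ near $\{\xi^0_0=-\omega^l,\ |\xi^0|+|\xi^1|\le4\}$. Let $\vartheta\in C_c^\infty(\R)$ satisfy $\vartheta(t)=t$ near $0$. We set
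\[
W=\varepsilon\sum_l\zeta_l\,\vartheta(V_l/\varepsilon).
\]
Then $W$ is smooth and compactly supported, and on its support $15<|h|<25$ and $|\xi^0|\ge\frac34$. By homogeneity, $|\xi\cdot D_\xi W|\le C\varepsilon$ with $C$ independent of $\varepsilon$. The quadratic terms of \eqref{Fcantor} contribute $\sum_{k=0}^{m-1}A_k(h)|\xi^k|^2$ to $F$, where the $A_k$ are smooth, positive and invariant under $h\mapsto M^mh$. Hence, for small $\varepsilon$, the field $D_\xi F$ satisfies \eqref{growth} and \eqref{smooth}.

\step{Step 4: The interacting pairs.} Suppose that for a pair $(x,y)$ the argument of the $j$-th term $W$ in \eqref{Fcantor}, taken at $\xi=\dd u$, lies in $\supp W$. If neither point is in the support of a bump of level $j$, then only the levels $j\pm m,j\pm2m,\dots$ contribute to $\dd u^j$, and
\[
\rho_j^{-\sigma}|\dd u^j|\le c\big(M^{-m\sigma}+M^{-m(1-\sigma)}\big)<\tfrac34 ,
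\]
which is impossible. So $j\ge0$, and by \eqref{selfsim} we may assume that $j=0$ and that $x$ or $y$ lies in $B_4$.

We have $|\dd u^0_0+\omega^l|\le\frac14$ for some $l$, and $h\in B_5(20e_1)$. If $x\in B_4$, then $y\in B_9(-20e_1)$ and $u(y)=0$. In that case $\dd u^0_0=t\omega^{l'}$ for some $l'$ and $t\in[0,1]$. This is impossible, since $|t\omega^{l'}+\omega^l|\ge\sqrt3/2$. Hence $y\in B_4$ and $x\in B_9(20e_1)$, so that
\[
\dd u^0=-\phi(y)+O(M^{-m\sigma}).
\]
It follows that $\psi(y-a_l)\ge\frac12$ and $X=x+O(M^{-m\sigma})$. Now $X\in\supp G$ and $m\sigma>1$. For large $M$ this forces $x\in S_i(B_{100}\setminus\bar\Omega)$ for some $i$, and there $\phi_i$ is the only bump present. Consequently
\[
\dd u^0=-\phi(y),\qquad\dd u^1=\phi^*(x),\qquad Y=y,\qquad X=x .
\]
So the interacting pairs of level $0$ are among those with $x\in\supp G$ and $y\in a_l+\supp\tau$. For all such pairs the last identities hold, $\eta_0=1$ and $V_l=0$, and $W=V_l$ near the point $(h,\dd u^0,\dd u^1)$.

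\step{Step 5: The equation.} By Step 4, the first variation of the term $W$ with $j=0$ is
\[
\sum_l\iint\tau(y-a_l)\,G(x)\cdot\Big[\phi^*(x)\dot\eta_0+D\phi^*(x)\big(\dot\eta'-\dot\eta_0(y-a_l)\big)-\dd\varphi^1\Big]dx\,dy,
\]
where $(\dot\eta_0,\dot\eta')=-\operatorname{Re}(\omega^{-l}\dd\varphi^0)$. The terms containing $\varphi^0(x)$ cancel, because $\sum_l\omega^{-l}=0$. By \eqref{moments}, the terms containing $\varphi^1(y)$ vanish, and those containing $\varphi^0(y)$ add up to $\nu\int\pi\cdot\varphi^0$. The terms containing $\varphi^1(x)$ give $-\int G\cdot\varphi^1$. The computation is valid for any smooth $\varphi$. By scaling, the pairs attached to a word $\bi$ therefore contribute
\[
\langle\nu\pi,\varphi\rangle_\bi-\sum_{i=1}^P\langle\tilde g,\varphi\rangle_{\bi i}.
\]
We add \eqref{linpart} and use \eqref{abs}:
\[
\langle\mathcal L^\Phi u,\varphi\rangle=\sum_{|\bi|\ge0}\langle\tilde g,\varphi\rangle_\bi-\sum_{|\bi|\ge1}\langle\tilde g,\varphi\rangle_\bi=\int\tilde g\cdot\varphi^0=0,
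\]
since $\tilde g=0$ in $\Omega$. This proves (b), with $N=2m(n+1)$.

\subsection{Nowhere regular minimizers}
Let $s<\sigma<\min\{2s,1\}$. Fix $m$ with $ms>1$, and let each block be $\C^n$.

\step{Step 1: A nonnegative quadratic form.} Take $\chi\in C_c^\infty((1,2))$ with $0\le\chi\le1$, not identically zero. Put $c_*=\int(1-\cos h_1)|h|^{-n-2s}dh$ and
\[
g_0(\tau)=\tau^{-2s}\int(1-\cos\tau h_1)\frac{\chi(|h|)}{|h|^{n+2s}}\,dh,\qquad g(\tau)=\sum_{j\equiv0}g_0(\tau\rho_j).
\]
Then $0<g_0(\tau)\le c\min\{\tau^{2-2s},\tau^{-2s}\}$ and $g(M^m\tau)=g(\tau)$. For a large $K$, to be fixed before $M$, define
\[
\nu_1=KM^{2-2\sigma},\qquad\nu_0=\min_{\tau>0}\frac{c_*+\nu_1g(\tau/M)}{g(\tau)} .
\]
The minimum is attained at some $\tau_*\in[M^{-m/2},M^{m/2}]$. Since $\sigma>s$ and $ms>1$,
\[
\nu_1g(1/M)\le cK\big(M^{2s-2\sigma}+M^{2-2\sigma-2s(m-1)}\big)\longrightarrow0\quad\text{as }M\to\infty .
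\]
For large $M$ we thus have $\nu_0\le2c_*/g_0(1)$, and hence $g(\tau_*)\ge g_0(1)/2$. Also $g-g_0$ tends to zero uniformly on $[M^{-m/2},M^{m/2}]$. So $c^{-1}\le\tau_*\le c$, with $c$ independent of $K$ and $M$.

For each block $k$, consider the sign-changing kernel
\[
A_k(h)=1+\sum_{j\equiv k}\big(\nu_1\chi(|h|/\rho_{j+1})-\nu_0\chi(|h|/\rho_j)\big).
\]
Its symbol is
\[
\int(1-\cos\theta\cdot h)\frac{A_k(h)}{|h|^{n+2s}}\,dh=|\theta|^{2s}\big(c_*+\nu_1g(|\theta|\rho_{k+1})-\nu_0g(|\theta|\rho_k)\big).
\]
By the choice of $\nu_0$, the symbol is nonnegative, and it vanishes when $|\theta|=\tau_*/\rho_j$ with $j\equiv k$.

\step{Step 2: The map $u$.} Define the Weierstrass type function
\[
u^k(x)=\sum_{j\in\Z,\ j\equiv k}\rho_j^\sigma\Big(e^{\sqrt{-1}\,\tau_*x_l/\rho_j}-1\Big)_{l=1}^n .
\]
The absolute values of the increments of its terms add up to at most $c|h|^\sigma$. As $s<\sigma<2s$, we get $u\in W^{s,2}_{\loc}\cap L^1_{2s}$. For $\varphi\in H^s$ with compact support, dominated convergence and Step 1 give
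\begin{equation}\label{null}
\iint A_k(h)\,\dd u^k\cdot\dd\varphi^k\,d\mu=0,\qquad\iint A_k(h)|\dd\varphi^k|^2d\mu\ge0 .
\end{equation}
If $\rho_j<|h|<2\rho_j$, the term of index $j-1$ dominates in $\dd u^{j-1}$. Indeed, since $m\sigma>1$, for large $M$ we have
\begin{equation}\label{lower}
\rho_j^{-\sigma}|\dd u^{j-1}|\ge c^{-1}M^{\sigma-1}-c\big(M^{-\sigma(m-1)}+M^{-(1-\sigma)(m+1)}\big)\ge(2c)^{-1}M^{\sigma-1}.
\end{equation}
This holds at every $x$ and for every $j$. Hence $\Sigma=\R^n$.

\step{Step 3: The integrand.} Let $\vartheta$ be a smooth convex function with $\vartheta(t)=0$ for $t\le-\frac12$ and $\vartheta(t)=t$ for $t\ge\frac12$. Then $\vartheta(t)\ge\max\{t,0\}$. For $X,Y\ge0$, put
\[
S=1+X+Y,\qquad L=\nu_1X-\nu_0Y-1,\qquad H(X,Y)=S\,\vartheta(L/S).
\]
The function $H$ vanishes near $(0,0)$, and $H\ge L$, with equality if $L\ge S/2$. Moreover,
\[
X\partial_XH+Y\partial_YH=(S-1)\vartheta(L/S)+(1+L/S)\vartheta'(L/S)\ge0 .
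\]
Consequently
\[
F(h,\xi)=|\xi|^2+\sum_{j\in\Z}\chi(|h|/\rho_j)\,\rho_j^{2\sigma}H\big(\rho_j^{-2\sigma}|\xi^{j-1}|^2,\rho_j^{-2\sigma}|\xi^j|^2\big)
\]
satisfies \eqref{Fcond} for some $\lambda$, and $D_\xi F$ satisfies \eqref{growth} and \eqref{smooth}. From $H\ge L$ we obtain
\begin{equation}\label{calib}
F(h,\xi)\ge\sum_{k=0}^{m-1}A_k(h)|\xi^k|^2-\sum_j\chi(|h|/\rho_j)\rho_j^{2\sigma}.
\end{equation}
At $\xi=\dd u$ with $\rho_j<|h|<2\rho_j$, the arguments $X,Y$ of $H$ are at most $c$, and $\nu_0\le c$. On the other hand, $\nu_1X\ge K/c$ by \eqref{lower}. We fix $K$ so large that $L\ge S/2$. Then equality holds in \eqref{calib} at $\xi=\dd u$, for all pairs. By \eqref{null},
\[
\iint\big[F(h,\dd u+\dd\varphi)-F(h,\dd u)\big]d\mu\ge\sum_{k=0}^{m-1}\iint A_k(h)\big(2\,\dd u^k\cdot\dd\varphi^k+|\dd\varphi^k|^2\big)d\mu\ge0 .
\]
So $u$ is a local minimizer, and in particular a weak solution. This proves (c) and completes the proof of Theorem \ref{thmsharp}. \qed

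\end{document}
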